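# A short proof of the continuity of the Feynman–Kac formula with a multivalued Robin boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y^{t,x}$ solve a backward stochastic variational inequality driven by a reflected diffusion and its boundary local time. The main theorem of Pardoux and Răşcanu (arXiv:1602.01309) states that $u(t,x)=Y^{t,x}_t$ is continuous. We give a short proof under the same hypotheses. An explicit correction of the limiting solution ensures that we only compare processes driven by the same local time, and then one application of Itô's formula suffices.

## 1. Introduction

The difficulty in proving that $u$ is continuous is that the local time $A^{t,x}$ depends on the starting point. If $(t_n,x_n)\to(t,x)$, then $A^n=A^{t_n,x_n}$ tends to $A=A^{t,x}$ uniformly, but convergence in total variation is not available. Itô's formula for $|Y^n-Y|^2$ produces the term

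$$\int\langle Y^n_r-Y_r,\,G(r,X_r,Y_r)\rangle\,(dA^n_r-dA_r),\tag{1}$$

in which both the integrand and the integrator depend on $n$.

**Previous results.** Continuity was stated by Pardoux and Zhang [PZ] for equations without subdifferentials, and by Maticiuc and Răşcanu [MR1] with them. Both proofs were incomplete, as explained in [MR2, PR]. Li and Tang [LT] treat scalar equations without subdifferentials, with Lipschitz data and smooth $G$. Maticiuc and Răşcanu [MR2], building on [BMZ], use tightness in Jakubowski's $S$-topology. They need $G$ to be Lipschitz and $F$ to be independent of $z$.

The general theorem is due to Pardoux and Răşcanu [PR, Theorem 2], and theirs is the only proof I know in that generality. It controls (1) by discretizing time, estimating the oscillations of $Y^n$ against $dA^n+dA$, and taking a double limit (Lemmas 5 and 6 there). The result is inserted into a modified backward maximal inequality (Lemma 15). Later work on related stability problems reuses this discretization [BBM] or develops a stochastic Helly–Bray theorem [DGMZ].

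**What is new.** We give a proof in which (1) never appears. We compare $Y^n$ with

$$\bar Y^n_s=Y_s+\int_0^s G(r,X_r,Y_r)\,(dA_r-dA^n_r).$$

The integrand does not depend on $n$, so $\bar Y^n\to Y$ uniformly, path by path. Moreover, $\bar Y^n$ is driven by $A^n$ and almost solves the $n$-th equation, so the ordinary stability estimate applies. This step needs no time-regularity estimate for $Y^n$, no tightness, and not even a bound on $Y^n$ uniform in $n$.

The subdifferentials are then handled by a uniform Yosida approximation. This also avoids inequality (16) of [PR], which can fail when $\psi\neq0$ (see Section 6).

The proof occupies Sections 3 and 4. Besides textbook stochastic calculus and convex analysis, we quote only the basic properties of the forward diffusion and the well-posedness of the backward equation at a fixed starting point. We also use two classical a priori bounds, of the kind that [PR] recalls without proof. For completeness they are proved in Section 5.

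The Yosida estimates follow [B, PR98, MR1]. Absorbing a uniformly small perturbation into the comparison function is an old device, familiar from Evans' perturbed test functions [E]. I have not seen it used for this problem.

## 2. Setting and statement

Fix $T>0$. Let $B$ be a $k$-dimensional Brownian motion, and let $(\mathcal F^t_s)_{s\ge t}$ be the augmented filtration generated by its increments after time $t$. Unless stated otherwise, processes are progressively measurable for $\mathcal F_s=\mathcal F^0_s$. We write $\|\cdot\|$ for the supremum norm in time.

Let $D=\{\rho<0\}\subset\mathbb R^d$ be bounded and connected, where $\rho\in C^3_b$, $\partial D=\{\rho=0\}$, and $|\nabla\rho|=1$ on $\partial D$.

For a proper convex lower semicontinuous function $\varphi$ on $\mathbb R^m$ and $\varepsilon>0$, put
$$\varphi_\varepsilon(y)=\inf_v\Big\{\frac{|y-v|^2}{2\varepsilon}+\varphi(v)\Big\}.$$
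Recall from [B] that $\varphi_\varepsilon$ is convex and $C^1$, that its gradient is $1/\varepsilon$-Lipschitz, and that

$$\inf\varphi\le\varphi_\varepsilon\le\varphi,\qquad \nabla\varphi_\varepsilon(y)\in\partial\varphi\big(y-\varepsilon\nabla\varphi_\varepsilon(y)\big),\qquad(\varphi_\delta)_\varepsilon=\varphi_{\delta+\varepsilon}.\tag{2}$$

The hypotheses are those of [PR]. The inequalities hold for all values of the arguments, with constants $\mu,\ell,b,c\ge0$.

**(H1)** The maps $f:[0,T]\times\mathbb R^d\to\mathbb R^d$ and $g:[0,T]\times\mathbb R^d\to\mathbb R^{d\times k}$ are continuous, and
$$\langle x-x',f(t,x)-f(t,x')\rangle\le\mu|x-x'|^2,\qquad|g(t,x)-g(t,x')|\le\ell|x-x'|.$$

**(H2)** The $\mathbb R^m$-valued maps $F(t,x,y,z)$, $G(t,x,y)$ and $\kappa(x)$ are continuous in $(t,x,y,z)\in[0,T]\times\overline D\times\mathbb R^m\times\mathbb R^{m\times k}$, and
$$\begin{gathered}
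\langle y-y',F(t,x,y,z)-F(t,x,y',z)\rangle\le\mu|y-y'|^2,\\
\langle y-y',G(t,x,y)-G(t,x,y')\rangle\le\mu|y-y'|^2,\\
|F(t,x,y,z)-F(t,x,y,z')|\le\ell|z-z'|,\\
|F(t,x,y,0)|+|G(t,x,y)|\le b(1+|y|).
\end{gathered}$$

**(H3)** The functions $\varphi,\psi:\mathbb R^m\to(-\infty,+\infty]$ are proper, convex and lower semicontinuous. They have a common minimizer $u_0$ in the interior of both domains. The functions $\varphi\circ\kappa$ and $\psi\circ\kappa$ are bounded.

**(H4)** For every $\varepsilon>0$, with $p=\nabla\varphi_\varepsilon(y)$ and $q=\nabla\psi_\varepsilon(y)$, we have $\langle p,q\rangle\ge0$ and
$$\begin{aligned}
\langle p,G(t,x,y)\rangle&\le c|q|\,(1+|G(t,x,y)|),\\
\langle q,F(t,x,y,z)\rangle&\le c|p|\,(1+|F(t,x,y,z)|),\\
-\langle p,G(t,x,u_0)\rangle&\le c|q|\,(1+|G(t,x,u_0)|),\\
-\langle q,F(t,x,u_0,0)\rangle&\le c|p|\,(1+|F(t,x,u_0,0)|).
\end{aligned}$$

Note that (H3) and (H4) hold trivially when $\varphi=\psi=0$.

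We quote the following two facts, which are also the starting point of [PR, §2].

**The forward equation** [PR14, Theorem 4.54, Proposition 4.55, Corollary 4.56]. For each $(t,x)\in[0,T]\times\overline D$ there is a unique continuous $(\mathcal F^t_s)$-adapted pair $(X,A)=(X^{t,x},A^{t,x})$ such that $X$ stays in $\overline D$, $A$ is nondecreasing and increases only when $X\in\partial D$, $(X,A)=(x,0)$ on $[0,t]$, and
$$dX_r=f(r,X_r)\,dr+g(r,X_r)\,dB_r-\nabla\rho(X_r)\,dA_r\quad\text{on }[t,T].$$
The map $(t,x)\mapsto(X^{t,x},A^{t,x})$ is continuous for uniform convergence in probability, and

$$\sup_{t,x}\mathbb E\,e^{aA^{t,x}_T}<\infty\quad\text{for every }a>0.\tag{3}$$

Put
$$\lambda=2\mu+2\ell^2+1,\qquad w_r=w^{t,x}_r=e^{\lambda(r+A^{t,x}_r)}\ge1.$$
Call a pair $(Y,Z)$ *admissible at $(t,x)$* if $Y$ is continuous and
$$\mathbb E\Big[\sup_{t\le r\le T}w_r|Y_r|^2+\int_t^Tw_r|Z_r|^2dr\Big]<\infty.$$
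For such a pair, $\int_t^\cdot w\langle Y,Z\,dB\rangle$ is a martingale, by the Burkholder–Davis–Gundy and Cauchy–Schwarz inequalities.

**The backward equation** [PR14, Theorem 5.69]. For each fixed $(t,x)$ there is an $(\mathcal F^t_s)$-progressively measurable solution $(Y,Z,U,V)$ on $[t,T]$ of

$$\begin{gathered}
-dY_r=\big(F(r,X_r,Y_r,Z_r)-U_r\big)dr+\big(G(r,X_r,Y_r)-V_r\big)dA_r-Z_r\,dB_r,\\
Y_T=\kappa(X_T),\qquad U_r\in\partial\varphi(Y_r)\ \ dr\text{-a.e.},\qquad V_r\in\partial\psi(Y_r)\ \ dA_r\text{-a.e.},
\end{gathered}\tag{4}$$

with $(Y,Z)$ admissible and
$$\mathcal E(t,x):=\mathbb E\int_t^Tw_r\big(|U_r|^2dr+|V_r|^2dA_r\big)<\infty.$$
The pair $(Y,Z)=(Y^{t,x},Z^{t,x})$ is unique. Since $\mathcal F^t_t$ is trivial, $u(t,x):=Y^{t,x}_t$ is deterministic.

> **Theorem.** Under (H1)–(H4), the function $u:[0,T]\times\overline D\to\mathbb R^m$ is continuous.

## 3. Estimates at a fixed starting point

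Put
$$F^\varepsilon(r,x,y,z)=F(r,x,y,z)-\nabla\varphi_\varepsilon(y),\qquad G^\varepsilon(r,x,y)=G(r,x,y)-\nabla\psi_\varepsilon(y).$$

The first lemma is the usual stability estimate. It involves a single local time $A=A^{t,x}$. It holds for any proper convex lower semicontinuous $\varphi,\psi$ and any solution of (4) as above.

**Lemma 1.** *Let $\varepsilon>0$, and let $(\bar Y,\bar Z)$ be admissible at $(t,x)$, with*
$$-d\bar Y_r=\alpha_r\,dr+\beta_r\,dA_r-\bar Z_r\,dB_r.$$
*Put $\Delta^F_r=F^\varepsilon(r,X_r,\bar Y_r,\bar Z_r)-\alpha_r$ and $\Delta^G_r=G^\varepsilon(r,X_r,\bar Y_r)-\beta_r$, and define the residual*
$$R=|\kappa(X_T)-\bar Y_T|^2+\int_t^T|\Delta^F_r|^2dr+\int_t^T|\Delta^G_r|^2dA_r.$$
*Then*
$$\mathbb E|u(t,x)-\bar Y_t|^2\le\mathbb E[w_TR]+\frac\varepsilon2\,\mathcal E(t,x).$$

*Proof.* Let $\eta=Y-\bar Y$, $\zeta=Z-\bar Z$ and $p=\nabla\varphi_\varepsilon(\bar Y)$. By (2) and the monotonicity of $\partial\varphi$, we have $\langle\eta+\varepsilon p,U-p\rangle\ge0$. Hence
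$$\langle\eta,p-U\rangle\le\varepsilon\langle p,U-p\rangle\le\tfrac\varepsilon4|U|^2.$$
Omitting the arguments $(r,X_r)$, write
$$F(Y,Z)-U-\alpha=\big[F(Y,Z)-F(\bar Y,\bar Z)\big]+[p-U]+\Delta^F.$$
By (H2) and Young's inequality, and by the same argument for $G$ and $\psi$,
$$\begin{aligned}
2\langle\eta,F(Y,Z)-U-\alpha\rangle&\le\lambda|\eta|^2+|\zeta|^2+\tfrac\varepsilon2|U|^2+|\Delta^F|^2&&dr\text{-a.e.},\\
2\langle\eta,G(Y)-V-\beta\rangle&\le\lambda|\eta|^2+\tfrac\varepsilon2|V|^2+|\Delta^G|^2&&dA\text{-a.e.}
\end{aligned}$$
In Itô's formula for $w|\eta|^2$, the terms $\lambda|\eta|^2$ are absorbed by $dw$, and $|\zeta|^2$ by the quadratic variation. This gives
$$w_t|\eta_t|^2\le w_TR+\frac\varepsilon2\int_t^Tw\big(|U|^2dr+|V|^2dA\big)-2\int_t^Tw\langle\eta,\zeta\,dB\rangle.$$
Take expectations and use $w_t\ge1$. ∎

Since $\nabla\varphi_\varepsilon$ and $\nabla\psi_\varepsilon$ are monotone and Lipschitz, the data $(F^\varepsilon,G^\varepsilon,0,0)$ satisfy the hypotheses in place of $(F,G,\varphi,\psi)$, with the same $\mu$ and $\ell$. Let $(Y^\varepsilon,Z^\varepsilon)$ be the corresponding solution started at $(t,x)$. Put
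$$u^\varepsilon(t,x)=Y^\varepsilon_t,\qquad U^\varepsilon=\nabla\varphi_\varepsilon(Y^\varepsilon),\qquad V^\varepsilon=\nabla\psi_\varepsilon(Y^\varepsilon).$$
The following classical bounds are proved in Section 5.

**Lemma 2.** *There is a constant $K$, independent of $t$, $x$ and $\varepsilon$, such that*

$$\mathbb E\Big(\|Y^\varepsilon\|^2+\int_t^T|Z^\varepsilon_r|^2dr\Big)^{3/2}\le K,\tag{5}$$

$$\mathbb E\int_t^Tw_r\big(|U^\varepsilon_r|^2dr+|V^\varepsilon_r|^2dA_r\big)\le K.\tag{6}$$

## 4. Proof of the theorem

### Step 1. The case $\varphi=\psi=0$

Here $F^\varepsilon=F$, $G^\varepsilon=G$, $(Y^\varepsilon,Z^\varepsilon)=(Y,Z)$ and $\mathcal E=0$.

Let $(t_n,x_n)\to(t,x)$. Write $X^n,A^n,w^n$ for the processes started at $(t_n,x_n)$, and $X,A,Y,Z$ for those started at $(t,x)$. It suffices to prove $u(t_n,x_n)\to u(t,x)$ along a subsequence, so we may assume that $\|X^n-X\|+\|A^n-A\|\to0$ almost surely.

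Set $(Y,Z)=(u(t,x),0)$ on $[0,t)$, and put
$$\alpha_r=\mathbf 1_{[t,T]}(r)\,F(r,X_r,Y_r,Z_r),\qquad\beta_r=G(r,X_r,Y_r).$$
Then $\beta$ is continuous, and $-dY=\alpha\,dr+\beta\,dA-Z\,dB$ on all of $[0,T]$. Define
$$\bar Y^n_s=Y_s+\int_0^s\beta_r\,(dA_r-dA^n_r),$$
so that
$$-d\bar Y^n=\alpha\,dr+\beta\,dA^n-Z\,dB.$$
The residual of $(\bar Y^n,Z)$ at $(t_n,x_n)$, in the sense of Lemma 1, is
$$R_n=|\kappa(X^n_T)-\bar Y^n_T|^2+\int_{t_n}^T|F(r,X^n_r,\bar Y^n_r,Z_r)-\alpha_r|^2dr+\int_{t_n}^T|G(r,X^n_r,\bar Y^n_r)-\beta_r|^2dA^n_r.$$

**(a) $\|\bar Y^n-Y\|\to0$ almost surely.** This is the Helly–Bray argument. Fix $\omega$. For any $h\in C^1([0,T];\mathbb R^m)$, write $\beta=(\beta-h)+h$ and integrate the second part by parts:
$$\|\bar Y^n-Y\|\le\|\beta-h\|\,(A_T+A^n_T)+\big(\|h\|+T\|h'\|\big)\|A^n-A\|.$$
Let $n\to\infty$, and then let $h\to\beta(\omega)$ uniformly.

**(b) $R_n\to0$ almost surely.** The first term tends to $|\kappa(X_T)-Y_T|^2=0$. In the second, the integrand multiplied by $\mathbf 1_{[t_n,T]}(r)$ tends to $0$ for $r\ne t$ and is at most $C(\omega)(1+|Z_r|^2)$, so dominated convergence applies. The third term is at most
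$$A^n_T\,\sup_r|G(r,X^n_r,\bar Y^n_r)-G(r,X_r,Y_r)|^2,$$
which tends to $0$ because $G$ is uniformly continuous on compact sets.

**(c) $\mathbb E[w^n_TR_n]\to0$.** Let $H=1+\|Y\|^2+\int_0^T|Z_r|^2dr$, which lies in $L^{3/2}$ by (5). Linear growth gives $\|\bar Y^n\|\le C(1+\|Y\|)(1+A_T+A^n_T)$, and hence
$$w^n_T\Big(R_n+\|\bar Y^n\|^2+\int_0^T|Z_r|^2dr\Big)\le C\,w^n_T\,(1+A_T+A^n_T)^3\,H.$$
By (3) and Hölder's inequality, the right side is bounded in $L^{5/4}$, uniformly in $n$. So $(\bar Y^n,Z)$ is admissible at $(t_n,x_n)$, and the variables $w^n_TR_n$ are uniformly integrable. They tend to $0$ almost surely by (b), which proves (c).

Lemma 1 at $(t_n,x_n)$ now gives
$$\mathbb E|u(t_n,x_n)-\bar Y^n_{t_n}|^2\le\mathbb E[w^n_TR_n]\to0.$$
By (a) and the continuity of the paths of $Y$, we have $\bar Y^n_{t_n}\to Y_t=u(t,x)$ almost surely. Thus the constants $u(t_n,x_n)$ converge to $u(t,x)$.

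### Step 2. The general case

By Step 1 applied to $(F^\varepsilon,G^\varepsilon,0,0)$, each $u^\varepsilon$ is continuous.

The pair $(Y^\varepsilon,Z^\varepsilon)$ has zero residual in Lemma 1, so
$$|u(t,x)-u^\varepsilon(t,x)|^2\le\tfrac\varepsilon2\,\mathcal E(t,x).$$
Hence $u^\varepsilon\to u$ pointwise as $\varepsilon\to0$.

To see that the convergence is uniform, let $0<\delta<\varepsilon$. The quadruple $(Y^\delta,Z^\delta,U^\delta,V^\delta)$ solves (4) with $(\varphi_\delta,\psi_\delta)$ in place of $(\varphi,\psi)$. Apply Lemma 1 to this solution, with parameter $\varepsilon-\delta$. By the last identity in (2), the pair $(Y^\varepsilon,Z^\varepsilon)$ again has zero residual. So (6) gives
$$|u^\delta(t,x)-u^\varepsilon(t,x)|^2\le K\varepsilon/2.$$
Letting $\delta\to0$, we obtain
$$\sup_{t,x}|u(t,x)-u^\varepsilon(t,x)|^2\le K\varepsilon/2.$$
Thus $u$ is a uniform limit of continuous functions. ∎

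## 5. Proof of the a priori bounds (Lemma 2)

Drop the superscript $\varepsilon$ from $Y,Z,U,V$. Write $F_r=F(r,X_r,Y_r,Z_r)$, $G_r=G(r,X_r,Y_r)$ and $\eta=Y-u_0$. Then
$$dY=(U-F)\,dr+(V-G)\,dA+Z\,dB.$$
Put
$$S=\sup_{t\le r\le T}w_r|\eta_r|^2,\qquad I=\int_t^Tw_r|Z_r|^2dr,\qquad N_s=2\int_t^sw\langle\eta,Z\,dB\rangle.$$
The process $N$ is a martingale by admissibility. Constants $C$ below do not depend on $t$, $x$ or $\varepsilon$.

*Proof of (5).* The point $u_0$ minimizes $\varphi_\varepsilon$ and $\psi_\varepsilon$, so $\langle\eta,U\rangle\ge0$ and $\langle\eta,V\rangle\ge0$. By (H2),
$$2\langle\eta,F-U\rangle\le\lambda|\eta|^2+\tfrac12|Z|^2+C,\qquad2\langle\eta,G-V\rangle\le\lambda|\eta|^2+C.$$
Since $\kappa$ is bounded and $\int_s^Tw\,(dr+dA)\le w_T/\lambda$, Itô's formula gives
$$w_s|\eta_s|^2+\frac12\int_s^Tw|Z|^2dr\le Cw_T-(N_T-N_s).$$
Conditioning yields $w_s|\eta_s|^2\le C\,\mathbb E[w_T\mid\mathcal F_s]$, so $\mathbb ES^3\le C$ by Doob's inequality and (3).

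Taking $s=t$ yields $\mathbb EI\le C$ and $I\le Cw_T+2|N_T|$. By the Burkholder–Davis–Gundy and Hölder inequalities,
$$\mathbb E|N_T|^{3/2}\le C\,\mathbb E\big[(SI)^{3/4}\big]\le C(\mathbb ES^3)^{1/4}(\mathbb EI)^{3/4}\le C.$$
Hence $\mathbb EI^{3/2}\le C$, and (5) follows because $w\ge1$.

*Proof of (6).* The function $\Theta=\varphi_\varepsilon+\psi_\varepsilon-\varphi(u_0)-\psi(u_0)$ is convex and nonnegative. We have $\nabla\Theta(Y)=U+V$, and $\Theta(Y_T)\le C$ by (2) and (H3). Since $w$ is increasing, for $r\le r'$,
$$w_{r'}\Theta(Y_{r'})-w_r\Theta(Y_r)\ge w_r\langle U_r+V_r,\,Y_{r'}-Y_r\rangle.$$
Summing over partitions of $[t,T]$ with mesh tending to $0$ gives
$$\int_t^Tw\langle U+V,dY\rangle\le Cw_T.$$
By (H4),
$$\begin{aligned}
\langle U+V,U-F\rangle&\ge|U|^2-(1+c)|U|(1+|F|)\ge\tfrac12|U|^2-C(1+|F|^2),\\
\langle U+V,V-G\rangle&\ge|V|^2-(1+c)|V|(1+|G|)\ge\tfrac12|V|^2-C(1+|G|^2).
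\end{aligned}$$
Together with the linear growth of $F$ and $G$, these give
$$\frac12\int_t^Tw\big(|U|^2dr+|V|^2dA\big)\le C\big[(w_T+S)(1+A_T)+I\big]-\int_t^Tw\langle U+V,Z\,dB\rangle.$$
The stochastic integral has mean zero, because $|U+V|\le2|\eta|/\varepsilon$. The bracket has bounded expectation, by (3) and the bounds on $S$ and $I$. This proves (6). ∎

## 6. A remark on the subdifferential terms

Let $dK^{t,x}=U^{t,x}dr+V^{t,x}dA^{t,x}$. The proof in the arXiv version of [PR] discards the subdifferential terms by means of its inequality (16):
$$\langle Y^{t,x}-Y^{t',x'},\,dK^{t,x}-dK^{t',x'}\rangle\ge0.$$
This follows from monotonicity when the two local times coincide, but it can fail otherwise.

For example, take $d=m=T=1$, $D=(-1,1)$, $f=1$, $g=0$, $F=G=0$, $\kappa=1$, $\varphi=0$ and $\psi(y)=y^2/2$. Hypotheses (H1)–(H4) hold. Starting from $(t,x)=(0,0)$, we get $A=0$, $Y=1$ and $dK=0$. Starting from $(0,1)$, we get $A_r=r$, $Y_r=e^{r-1}$ and $dK_r=e^{r-1}dr$. The expression above equals $(e^{r-1}-1)e^{r-1}dr$, which is negative on $[0,1)$.

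The present proof uses the monotonicity of $\partial\psi$ only in Lemma 1, where there is a single local time. It therefore establishes the theorem as stated in [PR], including the case $\psi\ne0$.
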